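\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Construction of Universal Mixers on Cubes and Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Elgindi and Zlato\v s. On the cube and on the torus of any dimension $d\ge2$, a single time-periodic incompressible flow mixes all bounded data, and mixes exponentially those with positive Sobolev regularity, but no flow has a rate valid for all data. The main step is to rotate a square by first rounding its corners with an explicit area-preserving map. The resulting velocity field lies in $W^{s,p}$ whenever $1\le p<\infty$ and $s<1+\frac1p$, a larger range than the original one.
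\end{abstract}

\section{Introduction}

A scalar stirred by an incompressible fluid, with no diffusion, obeys
\begin{equation}\label{transport}
\rho_t+u\cdot\nabla\rho=0,\qquad \rho(\cdot,0)=f,
\end{equation}
where $\nabla\cdot u=0$. Our domain $\Omega$ will be either the cube $Q_d:=(0,1)^d$, with the no-flow condition $u\cdot n=0$ on its boundary, or the torus $\T^d:=\R^d/(2\Z)^d$. (Side length $2$ shortens some formulas, and rescaling to side length $1$ only affects constants.) As in \cite{EZ}, velocity fields are understood to have flow maps $\Phi_t$ that are measure-preserving bijections of $\Omega$ up to null sets, and the solution of \eqref{transport} is $\rho(\cdot,t)=f\circ\Phi_t^{-1}$. By a \emph{datum} we mean a non-zero $f\in L^\infty(\Omega)$ with mean zero. On the cube, data are extended by zero to $\R^d$.

There are two standard ways to say how well a datum is mixed.

\begin{definition}\label{D.scale}
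\begin{enumerate}[(i)]
\item For $\kappa\in(0,1)$, the \emph{geometric mixing scale} of a datum $f$ is the infimum of those $\eps\in(0,1)$ for which
\[
\sup_{y\in\Omega}\left|\fint_{B_\eps(y)}f\,dx\right|\le\kappa\|f\|_\infty .
\]
\item Its \emph{functional mixing scale} is $\|f\|_{\dot H^{-1/2}}^2\|f\|_\infty^{-2}$. Here $\|f\|_{\dot H^{-1/2}}^2=\int|\xi|^{-1}|\hat f(\xi)|^2d\xi$, with a sum over the non-zero frequencies in place of the integral on $\T^d$.
\end{enumerate}
\end{definition}

The first notion goes back to \cite{Bressan,YZ} and the second to \cite{MMP}. If $u$ stays bounded in $W^{1,p}$ for some $p>1$, the estimates of Crippa and De Lellis \cite{CDL} make exponential decay the best one can expect. Flows achieving it in two dimensions were found by Yao and Zlato\v s \cite{YZ} and by Alberti, Crippa, and Mazzucato \cite{ACM}, in both cases tailored to the datum. Elgindi and Zlato\v s \cite{EZ} then showed that one flow can serve all data. We use their terminology.

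\begin{definition}\label{D.mixer}
Fix one of the above mixing scales, and let $m_f(t)$ be the scale of $\rho(\cdot,t)$.
\begin{enumerate}[(i)]
\item $u$ is a \emph{universal mixer} if $m_f(t)\to0$ as $t\to\infty$ for every datum $f$.
\item A function $\lambda:\R^+\to\R^+$ that tends to $0$ at infinity is a \emph{mixing rate} of $u$ if every datum $f$ admits $\tau<\infty$ with $m_f(t)\le\lambda(t-\tau)$ for $t>\tau$.
\item A universal mixer is an \emph{almost-universal exponential mixer} if there are numbers $\gamma_\sigma>0$ such that every datum $f\in H^\sigma(\Omega)$, $\sigma>0$, admits $\tau<\infty$ with $m_f(t)\le e^{-\gamma_\sigma(t-\tau)}$ for $t>\tau$.
\end{enumerate}
In the geometric sense, (i) and (iii) are required for all $\kappa\in(0,1)$, with $\gamma_\sigma$ independent of $\kappa$.
\end{definition}

Our purpose is to give a simple proof of the following form of \cite[Theorem 1]{EZ}.

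\begin{theorem}\label{T.main}
Let $d\ge2$ and let $\Omega$ be $Q_d$ or $\T^d$.
\begin{enumerate}[(i)]
\item Some time-periodic divergence-free field $u$ on $\Omega$, satisfying the no-flow condition if $\Omega=Q_d$, is a universal mixer and an almost-universal exponential mixer in both senses, and
\[
u\in L^\infty([0,\infty);W^{s,p}(\Omega))\qquad\text{whenever }1\le p<\infty\text{ and }s<1+\tfrac1p .
\]
\item No divergence-free field on $\Omega$ (with the no-flow condition if $\Omega=Q_d$) has a mixing rate, either for the functional scale or for the geometric scale with any one $\kappa\in(0,1)$.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. The range in \cite{EZ} is $s<\frac{1+\sqrt5}2$ and $1\le p<\frac2{2s+1-\sqrt5}$. These conditions imply $s<\frac{\sqrt5-1}2+\frac1p$, so Theorem \ref{T.main} contains the original statement. At $s=1$ it allows every finite $p$, rather than $p<\frac{3+\sqrt5}2$.
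\smallskip

2. We keep the design of \cite{EZ}. The period map is a folded baker's map assembled from quarter turns of rectangles, and on the torus it is combined with reflections and a diagonal shift. The argument for (ii), which was already short, is also theirs.
\smallskip

3. Most of the work in \cite{EZ} concerns the quarter turn. Following \cite{YZ}, it is obtained there by adjusting the speed on each streamline of a cellular flow until all periods agree. This calls for estimates on the period function and two of its derivatives, a log-concavity computation, pointwise bounds on fractional derivatives, and a long case analysis showing that the flow maps are H\"older continuous. We need none of these. The orbits of a positive $2$-homogeneous stream function automatically have equal periods. We use such a function on a smooth star-shaped domain, and pull it back to the square by an area-preserving map $h$ that is singular only at the corners. Times between multiples of the period are then handled by $Dh\in L^2$ and the Cauchy--Schwarz inequality.
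\smallskip

4. The discrete dynamics is reduced to Fubini's theorem, for both domains and all dimensions at once, and all the mixing claims in (i) come from the single inequality \eqref{master}. Only textbook facts about Sobolev and $BV$ functions are used without proof.

\bigskip
{\bf Discussion of related constructions.}
Smoother exponential mixers on tori have been found since \cite{EZ}. These include time-periodic Lipschitz shears on $\T^2$ \cite{MSW,ELM}, smooth random flows on $\T^2$ \cite{BCG} and on $\T^d$ \cite{Melzi}, and a smooth autonomous flow on $\T^3$ \cite{JZ}. Their analysis rests on general theorems about hyperbolic systems or Markov chains. None of these works treats the cube or gives time-periodic flows in every dimension, and we know of no earlier proof of the full theorem of \cite{EZ} besides the original one.

Our ingredients have several precedents. Depauw's quarter turn \cite{Depauw} has the $2$-homogeneous stream function $\max\{x^2,y^2\}$, whose velocity field is discontinuous. Pappalettera \cite{Pap} uses smooth rounded squares to build area-preserving diffeomorphisms that are exact quarter turns away from a boundary layer. A singular volume-preserving change of variables, of a different kind, is central to \cite{JZ}. Our map $h$ is made from the classical canonical transformations $(x,y)\mapsto(\phi(x),y/\phi'(x))$, and Lemma \ref{L.corr} is a form of the familiar independence of past and future for baker's maps.

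\section{Mixing in Discrete Time}\label{S.discrete}

Throughout this section we discard the null set of points that have a dyadic rational coordinate.

\subsection{A mixing map $T$ on $Q_d$ and on $\T^d$}

\begin{definition}\label{D.T}
Let $\ell_0(r):=\frac r2$ and $\ell_1(r):=1-\frac r2$. The \emph{folded baker's map} $F:Q_d\to Q_d$ is given by
\begin{equation}\label{baker}
F\big(\ell_{b_1}(x_1),\dots,\ell_{b_{d-1}}(x_{d-1}),\,x_d\big):=\big(x_1,\dots,x_{d-1},\,\ell_{b_{d-1}}\circ\dots\circ\ell_{b_1}(x_d)\big)
\end{equation}
for $x\in Q_d$ and $b\in\{0,1\}^{d-1}$. We extend it to $\R^d$ so that it commutes with the reflections in all hyperplanes $\{x_i=m\}$, $m\in\Z$. It then also acts on $\T^d$. With $S(x):=x+(\frac12,\dots,\frac12)$, let
\[
T:=F\quad\text{on }Q_d,\qquad\qquad T:=S\circ F\quad\text{on }\T^d .
\]
\end{definition}

In both cases $T$ is a measure-preserving bijection of $\Omega$. A \emph{$k$-cube} is a product of $d$ intervals of the form $(m2^{-k},(m+1)2^{-k})$ with $m\in\Z$. A \emph{vertical fiber} is a subset of $\Omega$ obtained by fixing $x_1,\dots,x_{d-1}$, and a \emph{horizontal fiber} is one obtained by fixing $x_d$.

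\begin{lemma}\label{L.fiber}
For $n\ge2$, the image of any vertical fiber under $T^n$ lies in a single $(n-1)$-cube. So does the image of any horizontal fiber under $T^{-n}$.
\end{lemma}

\begin{proof}
Call the intersection of a fiber with a $k$-cube a \emph{$k$-piece}. In \eqref{baker}, the vector $b$ is determined by the first $d-1$ coordinates of the argument of $F$, and also by the last coordinate of its value. Each of $\ell_0,\ell_1$ takes dyadic subintervals of $(0,1)$ to dyadic intervals of half the length. So for every $k\ge0$, the map $F$ takes each vertical $k$-piece into a vertical $(k+1)$-piece, and $F^{-1}$ does the same for horizontal pieces. This proves the lemma on $Q_d$, where fibers are $0$-pieces.

On $\T^d$, the shift $S$ permutes the fibers of each kind, and also their $k$-pieces when $k\ge1$. Hence $SF$ and $S^{-1}F^{-1}$ have the properties just stated for $F$ and $F^{-1}$. A fiber now consists of a $0$-piece and its mirror images under sign changes of the free coordinates. On its image under $F$ (if it is vertical) or $F^{-1}$ (if it is horizontal), each free coordinate is therefore confined to a set $I\cup(-I)$, with $I=(0,\frac12)$ or $I=(\frac12,1)$. Modulo $2$, this set lies in $(-\frac12,\frac12)$ or in $(\frac12,\frac32)$. Thus $SF$ takes each vertical fiber into a $0$-piece, and $S^{-1}F^{-1}$ takes each horizontal fiber into a $0$-piece. It remains to write $T^n=(SF)^n$ and $T^{-n}=S(S^{-1}F^{-1})^nS^{-1}$.
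\end{proof}

Let $E_kf$ be the function whose value on each $k$-cube is the average of $f$ over that cube.

\begin{lemma}\label{L.corr}
If $f$ is a datum, $g\in L^\infty(\Omega)$, $k\ge1$, and $n\ge2k+2$, then
\[
\left|\int_\Omega(f\circ T^{-n})\,g\,dx\right|\le\|f-E_kf\|_1\|g\|_\infty+\|f\|_\infty\|g-E_kg\|_1 .
\]
\end{lemma}

\begin{proof}
The right-hand side bounds the error made in replacing first $f$ by $E_kf$ and then $g$ by $E_kg$. After these replacements and a change of variables, the integral is
\[
\int_\Omega\big(E_kf\circ T^{-(n-k-1)}\big)\,\big(E_kg\circ T^{k+1}\big)\,dx .
\]
By Lemma \ref{L.fiber}, the first factor depends only on $x_d$ and the second only on $x_1,\dots,x_{d-1}$. The first has mean zero, so the integral vanishes.
\end{proof}

\subsection{Absence of a mixing rate}

Here we follow \cite{EZ}: a datum can be arranged in advance to be constant on a ball at each of a sparse sequence of times.

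\begin{lemma}\label{L.norate}
Let $T_1,T_2,\dots$ be measure-preserving bijections of $\Omega$, and let $\lambda(t)\to0$ as $t\to\infty$. There are a datum $f$ and integers $n_j\to\infty$ such that for any $\tau$ and $\kappa$, both mixing scales of $f\circ T_{n_j}^{-1}$ exceed $\lambda(n_j-\tau)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $z:=(\frac12,\dots,\frac12)$ and $r_j:=4^{-j}$ for $j\ge1$. Choose $n_j>j$ so that $\lambda\le r_j^{d+2}$ on $[n_j-j,\infty)$. The sets $T_{n_j}^{-1}(B_{r_j}(z))$ have total measure less than $\frac12$, so some datum $f$ with values $\pm1$ equals $1$ on all of them. Then $f_j:=f\circ T_{n_j}^{-1}$ equals $1$ on $B_{r_j}(z)$, and its geometric scale is at least $r_j$. With $g_j(x):=(1-|x-z|/r_j)_+$ we also have
\[
r_j^{2d}\le C\left(\int_\Omega f_jg_j\,dx\right)^2\le C\|f_j\|_{\dot H^{-1/2}}^2\|g_j\|_2\|\nabla g_j\|_2\le Cr_j^{d-1}\|f_j\|_{\dot H^{-1/2}}^2,
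\]
so the functional scale of $f_j$ is at least $r_j^{d+1}/C$. On the other hand, $\lambda(n_j-\tau)\le r_j^{d+2}$ once $j\ge\tau$.
\end{proof}

\section{The Velocity Fields}\label{S.fields}

We first rotate a square, then assemble $T$ from such rotations, and finally treat all times $t\ge0$. We write $\nabla^\perp\psi:=(-\psi_y,\psi_x)$.

\subsection{A quarter turn of $Q_2$}

\begin{lemma}\label{L.turn}
There is $\psi\in C^1([0,1]^2)$, vanishing on $\partial Q_2$, such that $v:=\nabla^\perp\psi$ is locally Lipschitz in $Q_2$ and the following hold.
\begin{enumerate}[(i)]
\item The flow $\Theta_t:Q_2\to Q_2$ of $v$ exists for all $t\in\R$, and $\Theta_1(x,y)=(y,1-x)$.
\item $\sup_{|t|\le1}\|D\Theta_t\|_{L^1(Q_2)}<\infty$.
\item $v\in W^{2,1}(Q_2)\cap W^{1,q}(Q_2)$ for every $q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a similarity we may work on the square $K:=\{|x|+|y|\le2\}$, where the rotation in (i) becomes $J(x,y):=(y,-x)$. Since $\psi$ can be multiplied by a constant, it is enough to obtain $J$ at some time $t_0>0$.

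\smallskip
{\bf Rounding the corners.}
Fix a smooth $a:(0,1]\to(0,1]$ with $a'>0$, such that $a(r)=1/|\log r|$ near $0$ and $a(r)=r$ near $1$. Let
\[
A(r):=\int_0^r\frac{s}{a(s)}\,ds,\qquad c:=1+A(1).
\]
The square $K$ consists of $[-1,1]^2$ and four triangles. Let $h$ be the identity on $[-1,1]^2$. On the right-hand triangle, let $h(2,0):=(c,0)$ and
\begin{equation}\label{h}
h(2-r,y):=\left(c-A(r),\ \frac{a(r)}r\,y\right)\qquad(0<r\le1,\ |y|\le r).
\end{equation}
Define $h$ on the other three triangles by $h\circ J=J\circ h$ (see Figure \ref{fig}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (2,0)--(0,2)--(-2,0)--(0,-2)--cycle;
\draw[dashed] (-1,-1) rectangle (1,1);
\node at (0,0) {$K$};
\draw[->] (2.7,0)--(4.1,0) node[midway,above]{$h$};
\begin{scope}[xshift=6.6cm]
\draw[dashed] (-1,-1) rectangle (1,1);
\node at (0,0) {$K'$};
\foreach \q in {0,90,180,270}
{\draw[rotate=\q] (1,1) .. controls (1.45,0.55) and (1.75,0.7) .. (1.75,0) .. controls (1.75,-0.7) and (1.45,-0.55) .. (1,-1);}
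\end{scope}
\end{tikzpicture}
\caption{Sketch of $h$. It fixes the dashed square and takes each triangle to a cap of equal area.}\label{fig}
\end{figure}

The map \eqref{h} has Jacobian $A'(r)a(r)/r=1$, and it is the identity for $r$ near $1$. It takes the triangle homeomorphically onto the cap
\[
\{(X,Y):\ |Y|\le1,\ 1\le X\le c-V(Y)\},\qquad V(Y):=A(a^{-1}(|Y|)),\quad V(0):=0 .
\]
For small $r$ and $|Y|$ we have
\begin{equation}\label{AV}
A(r)=\left(\frac{|\log r|}2+\frac14\right)r^2,\qquad V(Y)=\left(\frac1{2|Y|}+\frac14\right)e^{-2/|Y|},
\end{equation}
so $V$ is smooth, including at $0$. The four caps do not overlap. Hence $h$ is a homeomorphism of $K$ onto a $J$-invariant set $K'$, and away from the corners of $K$ it is a diffeomorphism with Jacobian $1$. The curve $\partial K'$ is smooth, because $V$ is smooth and $\partial K'$ agrees with $\partial K$ near the points $(\pm1,\pm1)$. On the right-hand cap, the outer normal $(1,V'(Y))$ satisfies
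\[
(X,Y)\cdot(1,V'(Y))=X+YV'(Y)\ge1 .
\]
Every ray from the origin therefore meets $\partial K'$ exactly once, and transversally.

\smallskip
{\bf Proof of (i).}
Let $N$ be the $2$-homogeneous function on $\R^2$ that equals $1$ on $\partial K'$. It is $J$-invariant, it is smooth and positive away from the origin, and $\nabla N$ is Lipschitz. The flow $\Psi_t$ of $\nabla^\perp(1-N)$ preserves $N$. By Euler's identity, the polar angle $\theta$ along its trajectories satisfies
\[
\dot\theta=-\frac{XN_X+YN_Y}{X^2+Y^2}=-2N(\cos\theta,\sin\theta).
\]
The right-hand side is $\frac\pi2$-periodic. So whatever the starting point, $\theta$ decreases by exactly $\frac\pi2$ in time $t_0:=\int_0^{\pi/2}(2N(\cos\theta,\sin\theta))^{-1}d\theta$, and we get $\Psi_{t_0}=J$. Now let
\[
\psi:=(1-N)\circ h,
\]
which vanishes on $\partial K$. In the interior of $K$, the field $v=\nabla^\perp\psi$ is locally Lipschitz, and $\det Dh=1$ gives $(Dh)v=[\nabla^\perp(1-N)]\circ h$. Its flow there is thus
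\begin{equation}\label{conj}
\Theta_t=h^{-1}\circ\Psi_t\circ h ,
\end{equation}
and $\Theta_{t_0}=J$ because $h$ commutes with $J$.

\smallskip
{\bf Proof of (ii).}
Near the corner $(2,0)$, the second component of $h$ is $h_2=y/(r|\log r|)$, with $|y|\le r$. So $|Dh|\le C/(r|\log r|)$ there, and $Dh\in L^2(K)$ since $\int_0^{1/2}r^{-1}|\log r|^{-2}dr<\infty$. The maps $\Psi_t$ are uniformly Lipschitz for $|t|\le t_0$, and a $2\times2$ matrix of determinant $1$ has the same norm as its inverse. As $\Theta_t$ preserves area, \eqref{conj} yields for these $t$
\[
\int_K|D\Theta_t|\le C\int_K|(Dh)\circ\Theta_t|\,|Dh|\le C\|Dh\|_{L^2(K)}^2 .
\]

\smallskip
{\bf Proof of (iii).}
The smooth function $1-N$ vanishes on the graph $X=c-V(Y)$. Near $(c,0)$ it therefore equals $(c-X-V(Y))M(X,Y)$ with $M$ smooth, so that near $(2,0)$ we have
\[
\psi=\big(A(r)-V(h_2)\big)\,M(h).
\]
Fix any $\alpha\in(0,1)$. For $0\le j\le3$ and small $r$, we get from \eqref{h}, \eqref{AV}, and $|h_2|\le1/|\log r|$ that
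\[
|D^jh|\le Cr^{-j},\qquad|A^{(j)}(r)|\le C_\alpha r^{2-\alpha-j},\qquad|V^{(j)}(h_2)|\le C_\alpha e^{-(2-\alpha)/|h_2|}\le C_\alpha r^{2-\alpha}.
\]
The chain and product rules then give $|D^j\psi|\le C_\alpha r^{2-\alpha-j}$. The other corners are symmetric, and near the origin $\psi=1-N$ with $N$ $2$-homogeneous. If $Z$ is the set of these five points, then $\psi$ is smooth on $K\setminus Z$ and
\[
|D^j\psi|\le C_\alpha\operatorname{dist}(\cdot,Z)^{2-\alpha-j}\qquad(j=1,2,3).
\]
Since $\alpha$ is arbitrary, $\psi\in C^1(K)$, $D^2\psi\in L^q(K)$ for all $q<\infty$, and $D^3\psi\in L^1(K)$. These are also the weak derivatives, because almost every line parallel to an axis misses $Z$.
\end{proof}

\subsection{A time-periodic field with period map $T$}\label{S.u}

Extend $\psi$ to $\R^2$ by odd reflection in the lines $\{x=m\}$ and $\{y=m\}$, $m\in\Z$. The extension is $C^1$ because $\psi$ vanishes on $\partial Q_2$. The fields
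\[
v:=\nabla^\perp\psi\qquad\text{and}\qquad w:=\nabla^\perp\big[\tfrac12\psi(2x,y)\big]
\]
are therefore continuous and divergence-free. They are tangent to all these lines and symmetric about them. The field $w$ is also symmetric about $\{x=\frac12\}$, and $(x,y)\mapsto(2x,y)$ conjugates its flow to that of $v$. By Lemma \ref{L.turn}(i), the time-$1$ maps of $w$ and $-v$ act as
\begin{equation}\label{twoturns}
(\ell_b(x),y)\ \stackrel{w}{\longmapsto}\ (\ell_b(y),1-x)\ \stackrel{-v}{\longmapsto}\ (x,\ell_b(y))\qquad\text{for }(x,y)\in Q_2,\ b\in\{0,1\}.
\end{equation}

Let $v_i$ and $w_i$ be the fields on $\R^d$ that act as $v$ and $w$ in the variables $(x_i,x_d)$ and have all other components zero. On consecutive unit time intervals, let $u$ equal
\[
w_1,\ -v_1,\ w_2,\ -v_2,\ \dots,\ w_{d-1},\ -v_{d-1},
\]
followed by the constant field $(\frac12,\dots,\frac12)$ if $\Omega=\T^d$. Repeat this periodically, with period $P=2d-2$ on the cube and $P=2d-1$ on the torus. Then $u$ is divergence-free, and on the cube it satisfies the no-flow condition.

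The \emph{cells} of $v_i$ are the $0$-cubes, and those of $w_i$ are obtained by halving the $0$-cubes in the direction $x_i$. Each of these fields is locally Lipschitz in its cells, and its trajectories never leave them. So the flow $\Phi_t$ of $u$ is defined almost everywhere and preserves measure, and the method of characteristics shows that $f\circ\Phi_t^{-1}$ is the only bounded weak solution of \eqref{transport}. Comparing \eqref{twoturns} with \eqref{baker} and using the reflection symmetries, we find that $\Phi_P=T$.

We will use two standard properties of the norm $\|g\|_{BV(U)}:=\|g\|_{L^1(U)}+|Dg|(U)$, which come from the trace theorem and the Poincar\'e inequality \cite[Chapter 5]{EG}. If finitely many open boxes $U$ tile $\Omega$, and $k\ge0$, then
\begin{equation}\label{BV}
\|g\|_{BV(\Omega)}\le C\sum_U\|g\|_{BV(U)}\qquad\text{and}\qquad\|g-E_kg\|_1\le C2^{-k}\|g\|_{BV(\Omega)}.
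\end{equation}
The first constant depends only on the tiling and the second only on $d$.

Whichever domain we consider, $v_i$ and $w_i$ are continuous fields on $\T^d$. By Lemma \ref{L.turn}(iii), they lie in $W^{2,1}\cap W^{1,q}$ on each cell. Hence they lie in $W^{1,q}(\T^d)$ for all $q<\infty$, and their gradients lie in $BV(\T^d)$ by \eqref{BV}. The first fact gives the regularity claimed in Theorem \ref{T.main}(i) for $s\le1$. For $1<s<1+\frac1p$, apply the interpolation Lemma \ref{L.interp} to the gradients.

\subsection{Intermediate times and the proof of Theorem \ref{T.main}}

\begin{lemma}\label{L.BV}
For all Lipschitz $g$ and all $t\in[0,P)$ we have $\|g\circ\Phi_t\|_{BV(\Omega)}\le C\|g\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Write $\Phi_t=\Xi\circ\Phi_m$, where $m:=\lfloor t\rfloor$ and $\Xi$ is the time-$(t-m)$ map of one of the fields above. Either $\Xi$ is a translation of $\T^d$, or on each cell it is locally Lipschitz with $\|D\Xi\|_{L^1}\le C$, by Lemma \ref{L.turn}(ii). So $\|g\circ\Xi\|_{BV(\Omega)}\le C\|g\|_{W^{1,\infty}}$ by \eqref{BV}. For each of the finitely many values of $m$, \eqref{twoturns} shows that $\Omega$ is tiled by finitely many boxes on which $\Phi_m$ is affine. A second use of \eqref{BV} finishes the proof.
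\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Part (ii) is Lemma \ref{L.norate}, applied to the flow maps of the given field at integer times. For (i), take $u$ from Section \ref{S.u}. Only the mixing claims remain to be proved.

Let $f$ be a datum with $\|f\|_\infty=1$. For $t\ge4P$, write $t=nP+t'$ with $t'\in[0,P)$, and let $k:=\lfloor\frac n2\rfloor-1$. Define $\eps=\eps(t)>0$ by
\[
\eps^{d+3}=\|f-E_kf\|_1+2^{-k}.
\]
Since $E_kf\to f$ in $L^1$, we have $\eps(t)\to0$ as $t\to\infty$. Lemmas \ref{L.corr} and \ref{L.BV}, with the second inequality in \eqref{BV}, show that for every Lipschitz $g$,
\begin{equation}\label{master}
\left|\int_\Omega\rho(\cdot,t)\,g\,dx\right|=\left|\int_\Omega(f\circ T^{-n})\,(g\circ\Phi_{t'})\,dx\right|\le C\eps^{d+3}\|g\|_{W^{1,\infty}} .
\end{equation}

Let $t$ be so large that $\eps<\frac12$. Given $y\in\Omega$, choose $g$ with values in $[0,1]$ and $|\nabla g|\le\eps^{-2}$, equal to $1$ on $B_{\eps-\eps^2}(y)$ and to $0$ outside $B_\eps(y)$. The shell between the two balls has measure at most $C\eps^{d+1}$, so
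\[
\left|\fint_{B_\eps(y)}\rho(\cdot,t)\,dx\right|\le C\eps^{-d}\big(\eps^{d+1}+\eps^{d+3}\eps^{-2}\big)\le C\eps .
\]
The choice $g(x)=e^{-i\xi\cdot x}$ gives instead $|\hat\rho(\xi,t)|\le C\eps^{d+3}(1+|\xi|)$. Using this for $|\xi|\le\eps^{-2}$ and Plancherel's theorem for $|\xi|>\eps^{-2}$, we obtain
\[
\|\rho(\cdot,t)\|_{\dot H^{-1/2}}^2\le C\eps^{2(d+3)}\eps^{-2(d+1)}+C\eps^2\le C\eps^2 .
\]
Hence both mixing scales of $\rho(\cdot,t)$ are at most $\eps(t)$ as soon as $C\eps(t)\le\kappa$. In particular, $u$ is a universal mixer in both senses.

Finally, let $f\in H^\sigma(\Omega)$, where we may assume $\sigma\in(0,1)$. Summing over the $k$-cubes $U$ gives
\[
\|f-E_kf\|_2^2\le\sum_U\frac1{|U|}\iint_{U\times U}|f(x)-f(y)|^2dxdy\le C2^{-2\sigma k}\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^{d+2\sigma}}dxdy .
\]
As $k\ge\frac t{2P}-2$, it follows that $\eps(t)\le C_fe^{-\gamma_\sigma t}$ with $\gamma_\sigma:=\frac{\sigma\log2}{2P(d+3)}$, which does not depend on $\kappa$. Definition \ref{D.mixer}(iii) now holds with any sufficiently large $\tau$.
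\end{proof}

\section{Appendix: Fractional Regularity}

We include the proof of the standard interpolation fact used in Section \ref{S.u}.

\begin{lemma}\label{L.interp}
If $g\in BV(\T^d)\cap L^q(\T^d)$ for all $q<\infty$, then $g\in W^{\gamma,p}(\Omega)$ whenever $1\le p<\infty$ and $0<\gamma<\frac1p$.
\end{lemma}

\begin{proof}
Pick $\beta\in(\gamma,\frac1p)$ and define $q\in[1,\infty)$ by $\frac1p=\beta+\frac{1-\beta}q$. By H\"older's inequality on $\T^d$,
\[
\omega(z):=\|g(\cdot+z)-g\|_p\le\|g(\cdot+z)-g\|_1^\beta\,(2\|g\|_q)^{1-\beta}\le C\min\{|z|^\beta,1\}.
\]
So $\int_{\R^d}\omega(z)^p|z|^{-d-\gamma p}dz$ is finite, and it bounds the $p$-th power of the Gagliardo seminorm of $g$.
\end{proof}

{\it Remark.} In \cite{EZ}, $W^{\gamma,p}$ is defined as the completion of $C^1$ in the norm $\|g\|_p+\|\Lambda^\gamma g\|_p$, where $\Lambda^\gamma g(x):=\int_\Omega(g(x)-g(y))|x-y|^{-d-\gamma}dy$. The lemma holds for this definition too. Minkowski's inequality gives $\|\Lambda^\gamma g\|_p\le\int_{\R^d}\omega(z)|z|^{-d-\gamma}dz<\infty$, and the same bound with dominated convergence shows that the mollifications of $g$ converge to $g$ in this norm.

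\end{document}
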